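# A sharp threshold for simulating the Strauss process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perfect simulation of a Strauss process is known to be fast when $c=\beta_1(1-\beta_2)r$ is small, where $r$ is the volume of the interaction ball. The admissible value of $c$ has been raised several times, without any indication of where the improvements must stop. Here that point is identified for weak interactions in every dimension $d\ge2$. A constant $c_*$ is defined through the linear stability of the mean-field equation. For $c<c_*$ and $\beta_2$ near 1, birth–death chains have a spectral gap that is uniform over all windows, and an exact draw takes linear expected time. For $c>c_*$ and each fixed $\beta_2$ near 1, there are windows on which these chains are exponentially slow in the side length, with or without swaps. In that range no polynomial time algorithm can sample even approximately unless $\mathrm{NP}=\mathrm{RP}$. The same constant is the threshold for uniqueness of the Gibbs measure on all windows.

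## 1. Introduction

The Strauss process [22] is the standard model for a pattern whose points avoid one another. Its density on a window $S$ has a factor $\beta_1$ for each point, and a factor $\beta_2<1$ for each pair of points within a fixed distance. The normalizing constant is unknown, so inference rests on simulation, usually by the birth–death chains of Preston [20]. Kendall and Møller [14] turned these chains into an exact sampler.

Guarantees for such samplers are stated in terms of $c=\beta_1(1-\beta_2)r$. Huber [13] proved that dominated coupling from the past is fast for $c<1$, and that a swap move extends this to $c<2$. Michelen and Perkins [18] established strong spatial mixing for $c<e$. This gives perfect simulation [1] and a spectral gap [17].

The best bound so far uses the Fourier transform of the interaction. Kondratiev, Kuna and Ohlerich [16] found a spectral gap below a constant $c_{\rm spec}$. Göbel, Jenssen, Michelen, Pappik, Perkins and Schiller [10] showed that uniqueness and efficient sampling follow. In the plane, $c_{\rm spec}=7.559\ldots$.

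All of these conditions are only sufficient. For the hard-core model on graphs of bounded degree, Weitz [24] and Sly [21] found the exact activity at which sampling becomes intractable. However, Sly's reduction uses expanders, which do not fit in Euclidean space. For planar graphs, Goldberg, Jerrum and McQuillan [11] proved hardness at large activity, far from the range of any algorithm. No matching pair of bounds appears to be known for a Euclidean point process.

This paper gives such a pair for the Strauss process as $\beta_2$ approaches 1. There is a constant $c_*>c_{\rm spec}$ below which perfect simulation takes linear time on every window, and above which simulation is NP-hard.

Section 2 describes the chains and defines $c_*$. Section 3 converts a spectral gap into a perfect sampler. Section 4 states the threshold theorem and proves both of its halves.

## 2. Spatial point processes

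Let $\lambda$ be a finite diffuse measure on a standard Borel space $S$, and let $g:S\times S\to[0,1)$ be symmetric and measurable. The *repulsive pairwise process* $X$ has density proportional to $\prod_{\{v,w\}\subseteq x}(1-g(v,w))$ with respect to the Poisson process of intensity $\lambda$. Write $x+v$ and $x-v$ for adding and removing a point, and set
$$b(x,v)=\prod_{w\in x}(1-g(v,w)),\qquad D_vF(x)=F(x+v)-F(x).$$
The Georgii–Nguyen–Zessin identity reads
$$\mathbf E\sum_{v\in X}H(X-v,v)=\mathbf E\int b(X,v)H(X,v)\,\lambda(dv).\tag{1}$$
Since $b\le1$, a set $A$ contains no point of $X$ with probability at least $e^{-\lambda(A)}$.

### 2.1. Birth–death swap chains

In the birth–death chain every point dies at rate 1, and births are proposed with intensity $\lambda$. Each existing point $w$ blocks a proposal $v$ independently with probability $g(v,w)$. An unblocked proposal is accepted. The generator and Dirichlet form are
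$$\mathcal LF(x)=\int b(x,v)D_vF(x)\,\lambda(dv)-\sum_{v\in x}D_vF(x-v),\qquad \mathcal E(F)=\mathbf E\int b\,(D_vF)^2\,\lambda(dv).$$
The *spectral gap* is the infimum of $\mathcal E(F)/\operatorname{Var}F$.

In the swap chain of [13], a proposal blocked by exactly one point replaces that point with probability $p_{\rm swap}$. Swaps are reversible, so they add a non-negative term to $\mathcal E$ and cannot reduce the gap.

### 2.2. The Strauss model and its threshold

Scale $\mathbf R^d$ so that the interaction distance is 1, and let $r$ be the volume of the unit ball. The Strauss model has
$$g(v,w)=(1-\beta_2)\mathbf 1(|v-w|\le1),\qquad \lambda(dv)=a(v)\,dv.$$
On a window $S$, the *intensity function* is $a=\beta_1\mathbf 1_S$. Conditioning on the points in part of the window leaves a Strauss process with a smaller intensity function. On an unbounded window, a Gibbs measure is a process with these conditional laws on all bounded sets.

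Let $K\rho(v)=\int_{|v-w|\le1}\rho(w)\,dw$. A *profile* is a bounded, compactly supported function $\rho\ge0$. Call it *stable* if
$$\int\rho\varphi^2+\int\rho\varphi\,K(\rho\varphi)\ge0\quad\text{for all bounded }\varphi.$$
Define
$$c_*=\inf\big\{r\,\|\rho e^{K\rho}\|_\infty:\ \rho\text{ is an unstable profile}\big\}.\tag{2}$$

The motivation comes from the mean-field theory of Kirkwood and Monroe [15]. For $\beta_2$ near 1, that theory predicts a point density $\rho/(1-\beta_2)$, where $\rho e^{K\rho}=(1-\beta_2)a$. Thus $c_*$ is the first value of $c$ at which some intensity function $a\le\beta_1$ admits an unstable solution.

By comparison, $c_{\rm spec}$ is the largest constant for which $\int fKf\ge-(r/c_{\rm spec})\int f^2$ for all $f$. It equals $(e/2+o(1))^{d/2}$ for large $d$ [10].

**Proposition 2.1.** *For $d\ge2$, $c_{\rm spec}<c_*<\infty$. In the plane, $9.6\le c_*<245$. As $d\to\infty$, $c_*\le(2+o(1))^{d/2}$.*

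*Proof.* Suppose $r\rho e^{K\rho}\le c$ with $c>c_{\rm spec}$, and put $m=K\rho$. The definition of $c_{\rm spec}$ bounds $-\int\rho\varphi K(\rho\varphi)$ by $(c/c_{\rm spec})\int e^{-m}\rho\varphi^2$. The Cauchy–Schwarz inequality bounds it by $\int m\rho\varphi^2$. Taking a convex combination, $\rho$ is stable provided that
$$e^{-m}+(1-c_{\rm spec}/c)\,m\le1.$$
By convexity, only the largest value of $m$ needs checking. Since $m\le c$, the inequality holds for $c$ slightly above $c_{\rm spec}$.

In the plane, cut a unit disk into six sectors of diameter 1. The mass $m'$ of $\rho$ in a sector satisfies $m'e^{m'}\le c/6$. For $c=9.6$ this gives $m<4.56$, and the inequality holds again.

For the upper bounds, take $\varphi=\pm1$ in an alternating pattern.

- Four tiny balls of mass 2 at the corners of a square of side $0.8$ are unstable, so $c_*<\infty$.
- In the plane, put disks of radius $0.085$ and mass slightly above $1/3$ on a large patch of the square lattice with spacing $0.829$. Each disk interacts fully with itself and its four neighbors, and with nothing else. So $c_*\le e^{5/3}/(3\cdot0.085^2)<245$.
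- For large $d$, use four balls of mass 2 and squared radius $(1-3\varepsilon)/2$, centered at the corners of a square of squared side $2\varepsilon$. They overlap in a vanishing fraction of their volume. Squared distances concentrate at $1-3\varepsilon$, $1-\varepsilon$ and $1+\varepsilon$ for equal, adjacent and opposite balls. The profile is therefore unstable, and $K\rho\le8$. ∎

## 3. Perfect simulation from a spectral gap

The passage from a gap to spatial mixing follows [10]. The sampler combines the recursion of Anand and Jerrum [2] with Bernoulli factories, which were used for point processes in [1]. A proof is included because arbitrary windows are needed here.

Partition $\mathbf R^d$ into unit cubes, and let $n$ be the number that meet $S$. Uniform variates, real arithmetic and membership tests for $S$ have unit cost.

**Proposition 3.1.** *Fix $\beta_1$ and $\beta_2$. Suppose the birth–death chain has gap at least $\gamma>0$ for every intensity function $a\le\beta_1$ of bounded support. Then every window has a unique Gibbs measure, and an exact draw on a bounded window takes $O(n)$ expected time.*

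*Proof.* Constants in this proof depend on $\beta_1,\gamma,d$ and the sizes of the cubes $Q,Q'$ below.

*Decay of covariances.* Let $F,G$ take values in $[0,1]$ and depend on cubes $Q,Q'$ at distance $\ell$. Run the chain for time $t$ from a fixed state. Information can reach $Q$ from distance $k+1$ only along a time-ordered sequence of $k$ proposals, each within distance 1 of the next. The expected number of such sequences is $O((\beta_1rt)^k/k!)$.

Let $t$ be a small multiple of $\ell$. Then the semigroup satisfies $|P_t(FG)-P_tF\,P_tG|\le Ce^{-\ell}$. The gap gives $|\operatorname{Cov}(P_tF,P_tG)|\le e^{-2\gamma t}$. Hence $|\operatorname{Cov}(F,G)|\le Ce^{-\ell/C}$.

*Decay of ratios.* Up to a factor depending only on $y$ and on $a|_Q$, the density $p_a(y)$ of $X\cap Q$ equals $\mathbf E_aF_y$, where
$$F_y(x)=\mathbf 1(x\cap Q=\varnothing)\prod_{v\in y}b(x,v).$$
This mean is at least a constant $p_{\min}>0$. Lowering $a$ to $a'$ within one unit cube reweights the process by $G=\prod_{v\in x}a'(v)/a(v)$, whose mean is at least $e^{-\beta_1}$. Apply the covariance bound one cube at a time. If $a$ and $a'$ agree within distance $\ell$ of $Q$, and $\ell$ is large, this gives
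$$|\log p_a(y)-\log p_{a'}(y)|\le Ce^{-\ell/C}.\tag{3}$$
Uniqueness follows from (3).

*The sampler.* For a unit cube $Q$, let $B$ be the concentric cube of side $2\ell+1$. Its *shell* consists of the $k=O(\ell^{d-1})$ unit cubes outside $B$ that touch it. Set $\varepsilon=1/(4k)$ and $a_0=a\mathbf 1_B$. Let $a_1$ be the conditional intensity on $B$ given the points in the shell. By (3), $\ell$ can be fixed so that $p_{a_1}\ge(1-\varepsilon)p_{a_0}$ always. To draw $X\cap Q$:

1. With probability $1-2\varepsilon$, return a draw from $p_{a_0}$.
2. Otherwise, draw the shell cubes one by one by recursive calls, conditioning on each result. Return a draw from $(p_{a_1}-(1-2\varepsilon)p_{a_0})/(2\varepsilon)$, and forget the shell.

The calls form a branching process with mean offspring $1/2$. If calls at depth $m$ were answered exactly, the output would be exact by induction. That depth is reached with probability at most $2^{-m}$, so the actual output is exact.

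Draws on $B$ take constant expected time by rejection. For the last draw in step 2, propose $y$ from $p_{a_1}$ and reject it with probability
$$(1-2\varepsilon)\,\mathbf E_{a_0}F_y\,/\,\mathbf E_{a_1}F_y\le1-\varepsilon.$$
Draws on $B$ supply coins with biases $p_i=\mathbf E_{a_i}F_y$. Nacu and Peres [19] showed that if $f$ is real analytic from a closed subinterval of $(0,1)$ into $(0,1)$, then a $p$-coin yields an $f(p)$-coin in a bounded expected number of flips. Use this to turn a $p_1/2$-coin into a $p_{\min}/(2p_1)$-coin. Multiply by the $p_0$-coin, and use the result once more to rescale linearly.

Finally, draw the $n$ cubes in turn, conditioning on the earlier ones. The points held fixed during any call are exact draws, so their expected number per cube is bounded. Each call therefore has bounded expected cost. ∎

## 4. Analyzing the running time

A *polynomial time sampler* takes a window, given as a disjoint union of boxes with rational corners, and an accuracy $\varepsilon$. It returns the numbers of points in the boxes, to within $\varepsilon$ in total variation. Its running time is polynomial in the input length, $n$ and $1/\varepsilon$.

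**Theorem 4.1.** *Fix $d\ge2$ and a positive $c\ne c_*$. There is a $\beta_0<1$ such that the following holds whenever $\beta_0<\beta_2<1$ and $\beta_1(1-\beta_2)r=c$.*

*(a) Suppose $c<c_*$. On every bounded window the birth–death and swap chains have gap at least $\gamma(c,d)>0$, and an exact draw takes $O(n)$ expected time. Every window has a unique Gibbs measure.*

*(b) Suppose $c>c_*$. There is no polynomial time sampler unless $\mathrm{NP}=\mathrm{RP}$. Unconditionally, there are windows with $n\to\infty$ on which the gap is $e^{-\Omega(\sqrt n)}$ for every $p_{\rm swap}$, and there is an unbounded window with more than one Gibbs measure.*

In part (b) the parameters $\beta_1,\beta_2$ are fixed, and only the window varies. In part (a) the gap does not depend on $\beta_2$, although the constant in $O(n)$ does.

The constant (2) enters the two halves differently. Below $c_*$, the birth rates nearly solve the mean-field equation except in states that the chain leaves quickly, so stability can be applied to them. Above $c_*$, an unstable profile forces some bounded window to have two competing phases. That window stores one bit, and copies of it can be wired together.

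### 4.1. Below the threshold

The following bound uses no geometry. Write $G\rho(v)=\int g(v,w)\rho(w)\,\lambda(dw)$.

**Theorem 4.2.** *Suppose $g\le\varepsilon$ and $G1\le c$, and let $\delta,\gamma\in(0,1]$. Assume that every $\rho:S\to[0,1]$ with $\rho e^{G\rho}\le e^\delta$ satisfies*
$$\int\rho\varphi^2\,d\lambda+\int\rho\varphi\,G(\rho\varphi)\,d\lambda\ge\gamma\int\rho\varphi^2\,d\lambda\tag{4}$$
*for all bounded $\varphi$. Then the birth–death chain has gap at least $\gamma-C\varepsilon^{1/4}$, where $C$ depends only on $c$ and $\delta$.*

*Proof.* We may assume that $\varepsilon$ is small. Let $F$ be bounded and vanish when $\#x$ is large. By (1), the off-diagonal parts of $\mathcal L$ are bounded relative to multiplication by $\sqrt{1+\#x}$. So these functions form a core, by the Kato–Rellich theorem. The kernel of $\mathcal L$ consists of the constants. It therefore suffices to prove that $\mathbf E(\mathcal LF)^2\ge(\gamma-C\varepsilon^{1/4})\mathcal E(F)$.

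*The Bochner identity.* Put $u_v=D_vF$, $b_v=b(X,v)$ and $g_{vw}=g(v,w)$. With all integrals taken against $\lambda$, define
$$\|u\|^2=\mathbf E\!\int b_vu_v^2,\qquad \langle u,u'\rangle_g=\mathbf E\!\iint g_{vw}b_vb_wu_vu'_w,\qquad Q=\mathbf E\!\iint(1-g_{vw})b_vb_w(D_wu_v)^2.$$
Then $\|u\|^2=\mathcal E(F)$ and $|\langle u,u'\rangle_g|\le c\|u\|\|u'\|$. Direct calculation gives
$$-D_v\mathcal LF=u_v+\int g_{vw}b_wu_w+\sum_{w\in X}D_vu_w(X-w)-\int(1-g_{vw})b_wD_vu_w.$$
Multiply by $b_vu_v$, integrate, and apply (1) to the sum. Since $D_vu_w=D_wu_v$, this gives the identity of [4, 16]:
$$\mathbf E(\mathcal LF)^2=\|u\|^2+\langle u,u\rangle_g+Q.\tag{5}$$

*Exceptional locations.* Fix $v$, put $b'_w=(1-g_{vw})b_w$, and let
$$Y=\int g_{vw}b'_w\,\lambda(dw)-\sum_{w\in X}g_{vw}.$$
Call $v$ *exceptional* for $X$ if $Y>\delta/2$. Note that $|D_wY|\le\varepsilon(1+c)$.

Write $\mathbf E'H=\mathbf E[b_vH]$. Identity (1) holds for $\mathbf E'$ with $b'$ in place of $b$, so
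$$\mathbf E'[YH]=-\mathbf E'\int g_{vw}b'_w\,D_wH\,\lambda(dw).$$
Take $H=u_v^2\,\psi(Y)$, where $\psi(y)=\min(1,2y_+/\delta)$. Since $-D_w(u_v^2)\le2|u_v||D_wu_v|$,
$$-D_wH\le2|u_v||D_wu_v|+2\delta^{-1}\varepsilon(1+c)u_v^2.$$
Now use the Cauchy–Schwarz inequality, together with $\int g_{vw}^2\lambda(dw)\le\varepsilon c$, to obtain
$$\frac\delta2\,\mathbf E'\big[u_v^2\mathbf 1(Y>\delta/2)\big]\le C\sqrt\varepsilon\;\mathbf E'\Big[u_v^2+\int b'_w(D_wu_v)^2\lambda(dw)\Big].$$
Split $u=u^0+u^1$, where $u^1$ is the part at exceptional locations. Integrating over $v$ gives
$$\|u^1\|^2\le C\sqrt\varepsilon\,(\|u\|^2+Q).\tag{6}$$

*The other locations.* If $v$ is not exceptional and $\varepsilon c\le\delta/2$, then $Gb(v)\le\delta+\sum_{w\in X}g_{vw}$. Also $b_v\le\exp(-\sum_{w\in X}g_{vw})$, so $b_ve^{Gb(v)}\le e^\delta$. Thus (4) applies, for each $X$, to the function $\rho$ that equals $b$ at these locations and 0 elsewhere. It gives $\|u^0\|^2+\langle u^0,u^0\rangle_g\ge\gamma\|u^0\|^2$.

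Combining this with (5) and (6),
$$\mathbf E(\mathcal LF)^2\ge\gamma\|u\|^2+Q-2c\|u^1\|\|u\|\ge\gamma\|u\|^2+Q-C\varepsilon^{1/4}(\|u\|^2+Q).$$
For small $\varepsilon$ the coefficient of $Q$ is non-negative. ∎

*Proof of Theorem 4.1(a).* Choose $\delta>0$ and $t>1$ with $ct\,e^{\delta+(t-1)c}<c_*$. Let $a\le\beta_1$, let $\rho$ be as in Theorem 4.2, and set $\tilde\rho=(1-\beta_2)a\rho$. Then $K\tilde\rho=G\rho\le c$ and $r\tilde\rho e^{K\tilde\rho}\le ce^\delta$. By (2), the profile $t\tilde\rho$ is stable. This is (4) with $\gamma=1-1/t$. Apply Theorem 4.2 with $\varepsilon=1-\beta_2$, and then Proposition 3.1. ∎

The bound $c_{\rm spec}$ results from discarding $Q$ in (5) and using only $b\le1$. The idea that a chain's typical states approximately solve a fixed point equation also appears in the coupling analysis of the hard-core model in [9].

### 4.2. Above the threshold: storing a bit

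From now on $c>c_*$. Put $z=c/r$ and $\beta_2=e^{-1/N}$, so that $\beta_1\ge zN$. For a bounded set $A$ and $h\in L^\infty(A)$, define on profiles supported in $A$
$$\Phi_h(\rho)=\int\rho\,(1+h-\log\rho)-\frac12\int\rho K\rho.$$
Truncating $\rho$ at $e^h$ increases $\Phi_h$, and $K$ is compact on $L^2(A)$. So maximizers exist, and they satisfy $\rho=e^{h-K\rho}$. The functions $K\rho$ with $0\le\rho\le z$ are uniformly Lipschitz. It follows that the set of maximizers is compact and is upper semicontinuous in $h$.

For intensity function $Ne^h$, the measure $X/N$ satisfies a large deviation principle with speed $N$ and rate $\max\Phi_h-\Phi_h$. This follows from the Poisson principle and Varadhan's lemma [7]. The jump of the kernel is harmless because spheres have measure zero. In particular, $X/N$ concentrates near the maximizers, and it still does so after any reweighting by $e^{o(N)}$.

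**Lemma 4.3.** *There are a bounded set $A$ in the half-space of non-positive first coordinate, a function $h$ with $\|e^h\|_\infty<z$, and a point $v_0$ with first coordinate above $1/2$, such that $K\rho(v_0)$ is not the same for all maximizers $\rho$ of $\Phi_h$.*

*Proof.* Take an unstable $\rho_0$ with $\|\rho_0e^{K\rho_0}\|_\infty<z$. After discarding the set where it is very small, we may assume it is bounded away from 0 on the set $A$ where it is positive.

Suppose that $\Phi_h$ has a unique maximizer $m(h)$ for every $h$ in the open set $\mathcal U=\{h:\|e^h\|_\infty<z\}$. Consider
$$T(h)=h-Km(h)=\log m(h).$$
This map is injective, since $m(h)$ determines $h$. It differs from the identity by a continuous compact map. Schauder's theorem on invariance of domain [6] says that an injective map of this form is open. So $T(\mathcal U)$ is open.

Put $h_t=\log(t\rho_0)+tK\rho_0\in\mathcal U$ for $0<t\le1$. The condition $t\rho_0=m(h_t)$ is equivalent to $\log(t\rho_0)\in T(\mathcal U)$. It is therefore both closed and open in $t$. It holds for small $t$, because $\Phi_{h_t}$ is then strictly concave on $\{\rho\le e^{h_t}\}$. So it holds at $t=1$. But the second variation shows that a maximizer is stable, which is a contradiction.

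Hence some $h\in\mathcal U$ has two maximizers $\rho,\rho'$. Shrink $A$ to $\{\rho\ne\rho'\}$, and absorb the potential of their common part into $h$. This only lowers $h$, and the restrictions remain maximizers. Translate so that the largest first coordinate on the support of $\rho-\rho'$ is 0.

By the theorem of supports [12, Theorem 4.3.3], convex hulls of compact supports add under convolution. So the support of the continuous function $K(\rho-\rho')$ reaches first coordinate 1, which gives $v_0$. ∎

*The cell.* Call $A$ the *core*. A *node* is a very small cube. Two nodes are adjacent if their centers are less than 1 apart, and non-adjacent centers are kept more than 1 apart. So the points of a node all interact with one another and with the points of adjacent nodes, and with no other node.

Place a tree of nodes in the plane through $v_0$ parallel to the first two axes, as follows.

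- The *root* is centered at $v_0$. It is the only node within range of the core.
- A path leaves the root in the first coordinate direction and ends at a hub in the center of a large square.
- Four arms, with equally many nodes, run from the hub towards the midpoints of the sides. Each arrives at a right angle and ends in a *tip* at distance $0.95$ from its side.

The hub has room for five mutually non-adjacent neighbors, at distance $0.95$ and angles $72^\circ$. Steps along an arm may have any length in $(0.55,0.95)$, so the numbers of nodes can be made equal. The square is large enough to keep the core far from the arms and the sides. The core and the tree together form a *cell*.

Give each node intensity $zN$ and volume $\kappa/z$, where $\kappa$ is small. Multiply the core intensity $Ne^h$ by $e^{\kappa u}$ within distance 1 of $v_0$. Here $u\in[0,2]$ is a tuning parameter.

*The root has two states.* Let $y(\rho)=K\rho(v_0)$, and let $y_-<y_+$ be its extreme values over the maximizers of $\Phi_h$. Fix a core profile $\rho\le z$ and maximize the cell's functional over the nodes. Interactions among nodes contribute $O(\kappa^2)$. The result is therefore
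$$\Phi_h(\rho)+\kappa\big(uy(\rho)+e^{-y(\rho)}+\text{const}\big)+o(\kappa),$$
and the root has mass $m_0=\kappa(e^{-y(\rho)}+o(1))$. Both estimates are uniform.

As $\kappa\to0$, the optimal core profiles can thus accumulate only at maximizers of $\Phi_h$ for which $uy+e^{-y}$ is largest. That function of $y$ is strictly convex. So every maximizer for the cell has $m_0/\kappa$ close to $e^{-y_+}$ or to $e^{-y_-}$, uniformly in $u$. Only $y_-$ occurs at $u=0$, and only $y_+$ at $u=2$.

Define the *spin* $\sigma=\pm1$ of a configuration according to which of $\kappa Ne^{-y_\pm}$ is nearer to the number of points in the root.

*The tips read the spin.* At a maximizer, the masses of the other nodes satisfy
$$m_i=\kappa\exp\Big(-m_i-\sum_{j\sim i}m_j\Big).$$
For small $\kappa$ this system is a contraction, so it determines them as smooth functions of $m_0\in[0,\kappa]$. Differentiate, and eliminate variables from the tips inwards. This gives $m_i'=-\kappa(1+O(\kappa))\,m'_{\text{parent}}$. Hence $e^{-m_{\rm tip}}$ is a function of $m_0$ whose derivative is nonzero and constant up to a factor $1+O(\kappa)$. Let $\xi_\pm$ be its values at $m_0=\kappa e^{-y_\pm}$, and let $\bar\xi$ be their average.

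For a tip containing $k$ points, set
$$\xi=\beta_2^k\in[0,1],\qquad t=\frac{2(\xi-\bar\xi)}{\xi_+-\xi_-}.$$
The *state* of a cell consists of $\sigma$ and its four values of $\xi$. Fix constants $J\ge1$ and $\eta\in(0,1)$. Call a state *normal* if $|t-\sigma|\le\eta/(4J)$ at all four tips. By the above, $\kappa$ can be fixed so that the state is normal with probability tending to 1 as $N\to\infty$, uniformly in $u$.

*Bonds.* Tile the plane with translates of the square. Near the midpoint of a side, use coordinates in which the two facing tips are at $(\pm0.95,0)$. Put $M=4J/(\xi_+-\xi_-)^2$.

A *bond* consists of two more nodes at $(\pm0.3,0)$, each of total intensity $\sqrt{MN}$. Integrating out their points gives the weight
$$\sum_{k\ge0}\frac{(\sqrt{MN}(\xi+\xi'))^k}{k!}e^{-k(k-1)/2N}=\exp\Big(\sqrt{MN}(\xi+\xi')-\tfrac M2(\xi+\xi')^2+o(1)\Big).$$
The estimate is uniform as $N\to\infty$, by the law of large numbers for a Poisson variable. Up to a constant factor, the weight is
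$$\exp\big(U(\xi)+U(\xi')-Jtt'+o(1)\big),\qquad U(\xi)=(\sqrt{MN}-M\bar\xi)\,\xi-\tfrac M2\xi^2.$$

A tip at $(-0.95,0)$ that has no bond receives a *cap*. This is one node at $(-0.7,0.9)$ of total intensity $\sqrt{MN}-M\bar\xi$. By the same calculation, its weight is $\exp(U(\xi)+o(1))$.

Absorb the four factors $e^{U(\xi)}$ into the law of the cell's state, and call the result $\nu$. These factors are $e^{O(\sqrt N)}$, so concentration is unaffected. By continuity, $u$ can be chosen to make the two spins equally likely under $\nu$.

*Passing to a window.* With $N$ fixed, an intensity function $a\le\beta_1$ is a weak-$*$ limit of functions $\beta_1\mathbf 1_S$, with $S$ a finite union of rational boxes. The weights above are dominated series of integrals of fixed bounded functions against products of $a$, so they converge too. Use such an approximation, with equal volumes for corresponding nodes of the arms, bonds and caps. The result has the following properties for large $N$.

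- The law $\nu$ is symmetric in the arms and gives each spin probability at least $1/3$.
- A bond has weight $\exp(-J\sigma\sigma'+\zeta)$. Here $|\zeta|\le\eta$ if both cells are normal, and $\zeta$ is always bounded independently of $N$. A cap has weight $e^{o(1)}$.
- Under $\nu$, a state is normal with probability $1-o(1)$. Since $\zeta$ is bounded, this remains true in any array of cells, given the cell's own spin and the states of all other cells.

### 4.3. Above the threshold: removing the errors

For fixed $\beta_2$, the cells make errors at a fixed positive rate. A planar reduction cannot tolerate this, so many cells are combined into one reliable bit. The overall plan is that of [11, 21].

A *block* is an $L\times L$ array of bonded cells, with $L$ divisible by 8 and with caps on the outer tips. The *sign* of the cell at $(i,j)$ is $(-1)^{i+j}\sigma$. Bonds favor equal signs. The *phase* $\tau$ of the block is the majority sign of its border cells, or 0 in case of a tie.

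**Lemma 4.4.** *Let $J$ be a large absolute constant and $\eta$ a small one. For large $N$ and $L$:*

1. *With probability at least $1-e^{-L}$, all but $L/5$ of the border cells have the same sign. The phases $+1$ and $-1$ are equally likely.*
2. *Each cell has sign $\tau$ with probability at least $0.99$.*
3. *Given $\tau=1$ or $\tau=-1$, values of $\xi$ in border cells more than $\sqrt L$ apart have covariance $O(1/L)$.*

*Proof.* Reflecting the array permutes the arms and exchanges the phases, which gives the symmetry.

*Clusters.* A cluster is a maximal connected set of cells of one sign. Fill its holes in $\mathbf Z^2$. The edges of $\mathbf Z^2$ that leave the filled cluster form its *contour*. Call the cluster *dominant* if fewer than 1% of these edges are bonds of the block.

The contour of a dominant cluster has fewer than $L/20$ bonds, since at most $4L$ edges leave the block. A row or column that meets the filled cluster without lying inside it contains one of these bonds. Each row or column accounts for at most two edges leaving the block, so some row or column lies entirely inside. Then all but $L/20$ of the perpendicular lines lie inside, and in turn all but $L/20$ of the parallel ones. So a dominant cluster contains all but $L/5$ of the border cells.

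*A contour bound.* Fix disjoint, non-adjacent sets whose contours have total length $p$. The claim is that
$$\mathbf P(\text{they are filled non-dominant clusters of a given sign})\le q^p,\qquad q=Ce^{-J/50},\tag{7}$$
with $C$ absolute. The proof uses Dobrushin's shift [8].

Let $V$ be the union of the sets, and say the sign is minus. Then the rim of $V$ is minus, and the cells adjacent to $V$ are plus. At the cost of a factor $C^p$, assume that all cells within distance 2 of the contours are normal.

Move the state of every cell of $V$ one step to the right. Discard the states that are overwritten or that leave the block. Give each vacated cell an independent normal state of sign plus.

The move reverses the signs of the moved states. So the rim of the translate of $V$ is now plus, as are the vacated cells. An overwritten cell outside $V$ is plus both before and after. Hence the disagreeing bonds on the contours disappear. Every other disagreeing bond is translated, left in place or discarded, and none is created.

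At least $p/100$ disagreeing bonds are removed, and each removal gains a factor $e^{2J}$. The terms $\zeta$, the caps, and integration over the new and discarded states cost at most $C^p$. This proves (7).

*Claims 1 and 2.* Suppose no cluster is dominant. Then, for one sign, the clusters meeting the border have total contour length $p\ge2L$. Their contours are attached to the outline of the block, so there are at most $C^p$ possibilities. Summing (7) proves claim 1 when $J$ is large. Summing (7) over single contours around a given cell proves claim 2.

*Claim 3.* Split each bond factor $e^\zeta$ into $e^{-\eta}\mathbf 1(\text{both cells are normal})$ and a non-negative remainder. Extend the probability space by choosing one of the two terms, and call the bond *open* if the remainder is chosen.

Given all the spins and the states of all other cells, a bond is open with probability at most $3\eta$. Any $k$ bonds include $k/25$ whose endpoints are distinct and non-adjacent. So, given the spins, $k$ specified bonds are all open with probability at most $(3\eta)^{k/25}$.

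Following van den Berg [3], take two independent copies of the block. Mark a cell if, in either copy, it is minus or touches an open bond. Fix a border cell $j$. Let $W$ consist of $j$, the cells joined to it by marked paths, and all their neighbors. Let $E$ be the event that $W$ has diameter at most $\sqrt L$ and the two copies together have fewer than $L$ minus cells on the border. On $E$, both phases are $+1$.

Conversely, suppose both copies have dominant plus clusters but $E$ fails. Take the union of $j$, its marked paths, and the filled minus clusters that meet them. Its outer boundary passes along $j$. Elsewhere that boundary is covered by contours of outermost minus clusters and by cells with open bonds.

This gives a connected family of contours and open bonds next to $j$, of total size $m\ge\sqrt L/C$. There are at most $C^m$ such families. Each occurs with probability at most $\max(q,(3\eta)^{1/25})^m$. Hence, given that both phases are $+1$, the event $E$ fails with probability $e^{-\Omega(\sqrt L)}$.

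On $E$, exchange the two copies inside $W$. Every bond leaving $W$ is closed in both copies, and its endpoint in $W$ is normal and plus in both. The exchange therefore preserves the joint weight. It also preserves $W$ and $E$. For a cell $k$ more than $\sqrt L$ from $j$, it negates $(\xi_j-\tilde\xi_j)(\xi_k-\tilde\xi_k)$. The conditional mean of this product is twice the covariance, which proves claim 3. ∎

*Proof of Theorem 4.1(b).* Fix $J,\eta$ and $N$ as in Lemma 4.4. Constants may now depend on them.

*Slow mixing.* A block has $n=\Theta(L^2)$. A birth, death or swap changes at most one spin. So $\mathbf 1(\tau=1)$ can change only from a state outside the event in claim 1. The total jump rate is at most $\beta_1|S|+\#X$, which has second moment $O(L^4)$. Hence this indicator has Dirichlet form $O(L^2e^{-L/2})$, while its variance tends to $1/4$.

*Non-uniqueness.* A local limit of centered blocks is a Gibbs measure on the infinite array. By claims 1 and 2, any two signs agree with probability at least $0.98$, and each is plus with probability between $0.49$ and $0.51$. Covariances do not decay, so this Gibbs measure is not extremal. It is therefore not the only one.

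*Simulating an Ising model.* Assume that a polynomial time sampler exists. Arrange $m$ blocks like bricks, with successive rows offset by $L/2$ cells. Their contacts form part of the triangular lattice. There are no bonds between blocks, so the blocks are independent.

A *probe* is a node of total intensity $\theta/L$. A probe at $(0,0)$, between two facing tips, multiplies the weight by
$$\exp\big(\theta\xi\xi'/L+O(\theta^2/L^2)\big).$$
A probe at $(-0.3,-0.3)$ reads only one tip, and gives the same factor with $\xi$ in place of $\xi\xi'$. Neither kind interacts with a cap.

For an outer tip of cell $j$, write $\mathbf E[\xi_j\mid\tau]=\alpha_j+w_j\tau$ for $\tau=\pm1$. By claim 2, $|w_j|$ is bounded below, and the sign of $w_j$ alternates with the parity of the cell.

Place two-sided probes at $L/4$ consecutive positions of a contact. Their combined factor is $\exp(\theta Z+O(\theta^2/L))$, where $Z=L^{-1}\sum_j\xi_j\xi'_j\in[0,1]$. Facing cells have opposite parity. So the coefficient of $\tau\tau'$ in $\mathbf E[Z\mid\tau,\tau']$ is negative and bounded away from 0.

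Similarly, place one-sided probes at the unused even, or the unused odd, positions on the top side of a block. They produce a linear term in $\tau$ of either sign, and can also cancel the linear terms from the contacts. By claim 3, each group of probes has a variable $Z$ whose variance given the phases is $O(L^{-1/2})$.

Now fix an antiferromagnetic Ising model on the blocks, with couplings and fields of size $O(\log(m/\varepsilon))$. Choose non-negative values $\theta=O(\log(m/\varepsilon))$ so that $\sum\theta\,\mathbf E[Z\mid\text{phases}]$ is its log weight, up to a constant.

Each block meets at most seven groups. So the groups fall into boundedly many classes, within each of which they are conditionally independent. The inequalities of Jensen and Hölder give
$$1\le\mathbf E\Big[\exp\sum\theta\big(Z-\mathbf E[Z\mid\text{phases}]\big)\,\Big|\,\text{phases}\Big]\le\exp\big((m/\varepsilon)^{O(1)}L^{-1/2}\big).$$
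Ties have probability at most $(m/\varepsilon)^{O(1)}e^{-L}$. For $L$ polynomial in $m/\varepsilon$, the law of the phases is thus within $\varepsilon$ of the Ising law.

The values $\theta$ are needed only to inverse polynomial accuracy. The numbers $\alpha_j,w_j$ can be estimated that accurately by running the sampler on one block. The value of $\beta_1$ can be estimated from the odds of one point against none in a small box. The cell itself is a fixed finite union of boxes. Hence these Ising models can be sampled in polynomial time.

*Hardness.* Goldberg, Jerrum and McQuillan [11] proved the following. For a sufficiently large fixed activity $\mu$, the hard-core partition function on planar graphs of maximum degree 4 has no fully polynomial randomized approximation scheme unless $\mathrm{NP}=\mathrm{RP}$.

Such a graph can be drawn in a square grid of polynomial size, with internally disjoint paths as edges [23]. View the grid inside the triangular lattice. After magnifying and adding a detour around a triangle where needed, every path has odd length.

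Give the last edge of each path log weight $-\Lambda(1+\tau)(1+\tau')$, and its other edges log weight $-\Lambda\tau\tau'$. Give each original vertex log weight $\frac12\tau\log\mu$. Summing over the interior of a path leaves a weight proportional to
$$\mathbf 1(\text{the two ends are not both }+1)+O(me^{-2\Lambda}).$$
With $\Lambda=O(\log(m/\varepsilon))$, the plus vertices follow the hard-core law to within $\varepsilon$.

This class of graphs is closed under deleting vertices. The usual telescoping product therefore turns the sampler into an approximation scheme, and $\mathrm{NP}=\mathrm{RP}$. ∎

## 5. Conclusions

For weak interactions, one constant governs uniqueness, mixing of birth–death chains, and the complexity of simulation on arbitrary Euclidean windows. Below $c_*$, births and deaths alone give a uniform spectral gap. Above it, no choice of moves gives a polynomial time algorithm unless $\mathrm{NP}=\mathrm{RP}$.

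Three questions remain. First, $c_*$ is characterized exactly by (2), but the numerical bounds in Proposition 2.1 are crude. Second, the theorem needs $\beta_2$ near 1, and does not locate the threshold for hard spheres. Third, the hard windows are specially constructed, and a square with constant intensity may remain tractable beyond $c_*$. A phase transition on the whole space is not proved here, and for hard spheres it is a long-standing open problem [5].
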